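\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\hx}{\hat x}
\newcommand{\hy}{\hat y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title[An exact formula for $r$-neutralized entropy]{On $r$-neutralized entropy: an exact formula for all invariant measures of smooth maps}
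\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $r$-neutralized local entropy of an arbitrary invariant measure of an arbitrary $C^{1+\alpha}$ map of a closed manifold. It equals the local entropy plus $r$ times the upper pointwise dimension, and the lower quantities satisfy the same identity. Dong and Qiao proved this for hyperbolic measures of diffeomorphisms; we allow zero Lyapunov exponents, non-invertibility and critical points. The result follows from a formula for Bowen balls whose radius varies along the orbit. That formula also shows that hyperbolic ergodic measures are exact dimensional, with no condition on the critical set. An example shows that the entropy formula fails for $C^1$ maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

Entropy and dimension both describe how little mass an invariant measure gives to a small neighbourhood of a typical point. Bowen balls of fixed radius and growing length lead to entropy \cite{BK}, and round balls of shrinking radius lead to pointwise dimension.

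For diffeomorphisms, Ledrappier and Young \cite{LY1,LY2} related entropy to Lyapunov exponents and to dimensions along unstable manifolds; see \cite{Br} for $C^{1+\alpha}$ regularity and \cite{QX} for endomorphisms. Barreira, Pesin and Schmeling \cite{BPS} proved that the pointwise dimension of a hyperbolic measure exists, as conjectured by Eckmann and Ruelle. Their theorem was extended to $C^2$ endomorphisms without critical points by Shu \cite{Shu}, to $C^1$ diffeomorphisms with dominated Oseledets splitting by Tong \cite{To2,To3}, and to stationary measures by Brown and Lee \cite{BL}. When an exponent vanishes, the pointwise dimension need not exist \cite{LM}.

Ben Ovadia and Rodriguez Hertz \cite{BORH} considered Bowen balls of length $n$ and radius $e^{-nr}$, and showed that the decay rate of their measure tends to the local entropy as $r\to0$. For fixed $r$, Ben Ovadia \cite{BO} computed the rate for conditional measures on unstable manifolds. Dong and Qiao \cite{DQ} then computed it for hyperbolic measures of diffeomorphisms, and gave an upper bound for the remaining invariant measures. Here we determine the rate for every invariant measure, without assuming that the map is a diffeomorphism.

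\subsection{The entropy formula without hyperbolicity}

Throughout, $M$ is a closed Riemannian manifold with distance $d$. Let $f:M\to M$ be a $C^1$ map preserving a Borel probability measure $\mu$. We write $h_\mu(f,x)$ for the entropy of the ergodic component of $\mu$ at $x$. It agrees almost everywhere with the {\bf Brin--Katok local entropy}. Put
\[
B(x,n,\rho)=\{y\in M: d(f^kx,f^ky)<\rho\ \text{ for }0\le k<n\}.
\]
The {\bf $r$-neutralized local entropy} and the {\bf upper pointwise dimension} are
\[
h^r_{\mu,d}(f,x)=\varlimsup_{n\to\infty}-\frac1n\log\mu(B(x,n,e^{-nr})),\qquad
\overline d_\mu(x)=\varlimsup_{\rho\to0}\frac{\log\mu(B(x,\rho))}{\log\rho}.
\]
Lower limits define $\underline h^r_{\mu,d}(f,x)$ and $\underline d_\mu(x)$. Lyapunov exponents take values in $[-\infty,\infty)$. We denote by $d^c(x)$ the multiplicity of the exponent zero, and call $\mu$ {\bf hyperbolic} if $d^c=0$ almost everywhere.

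For a $C^{1+\alpha}$ diffeomorphism, with unstable and stable pointwise dimensions $d^u_\mu$ and $d^s_\mu$, Theorems 1.1 and 1.2 of \cite{DQ} state that almost everywhere
\begin{equation}\label{eq:DQ}
h^r_{\mu,d}(f,x)\le h_\mu(f,x)+r\big(d^u_\mu(x)+d^s_\mu(x)+d^c(x)\big),
\end{equation}
and that both neutralized entropies equal the right-hand side if $\mu$ is hyperbolic. Our first theorem gives an identity in all cases.

\begin{theorem}\label{thm:A}
Let $f:M\to M$ be a $C^{1+\alpha}$ map, $\alpha>0$, and let $\mu$ be any $f$-invariant Borel probability measure. For $\mu$-a.e.\ $x$ and every $r>0$,
\begin{equation}\label{eq:A}
\lim_{n\to\infty}\frac1n\log\frac{\mu(B(x,e^{-nr}))}{\mu(B(x,n,e^{-nr}))}=h_\mu(f,x).
\end{equation}
In particular,
\[
h^r_{\mu,d}(f,x)=h_\mu(f,x)+r\,\overline d_\mu(x),\qquad
\underline h^r_{\mu,d}(f,x)=h_\mu(f,x)+r\,\underline d_\mu(x).
\]
\end{theorem}

\begin{remark}
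For diffeomorphisms, Theorem \ref{thm:A} identifies \eqref{eq:DQ} with the dimension bound of \cite[Theorem F]{LY2}, and the equality for hyperbolic measures with the theorem of \cite{BPS}. In general, it shows that the two $r$-neutralized entropies agree exactly when the pointwise dimension exists. For the measures of \cite{LM}, neither the numerator nor the denominator in \eqref{eq:A} has an exponential rate, although their ratio does. We do not assume ergodicity or integrability of $\log|\det Df|$.
\end{remark}

The H\"older condition cannot be dropped.

\begin{proposition}\label{prop:C1}
There are a $C^1$ map $f$ of the circle and an ergodic measure $\mu$ with positive Lyapunov exponent such that
$h^r_{\mu,d}(f,x)>h_\mu(f,x)+r\,\overline d_\mu(x)$ for $\mu$-a.e.\ $x$ and all $0<r\le1$.
\end{proposition}

This map is not invertible, and we leave the case of $C^1$ diffeomorphisms open.

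\subsection{Bowen balls with varying radius}

Call a continuous function $\phi:[0,1]\to[0,\infty)$ {\bf admissible} if it is positive on $(0,1)$. For such a function, set
\begin{gather*}
B_\phi(x,n,\epsilon)=\{y\in M: d(f^kx,f^ky)<\epsilon e^{-n\phi(k/n)}\ \text{ for }0\le k<n\},\\
\phi^*(\lambda)=\max_{0\le s\le1}\big(\phi(s)+\lambda s\big).
\end{gather*}
In this subsection $\lambda$ runs over the distinct finite nonzero Lyapunov exponents at $x$, and $m_\lambda(x)$ is the multiplicity of $\lambda$.

\begin{theorem}\label{thm:B}
Let $f$ and $\mu$ be as in Theorem \ref{thm:A}. For $\mu$-a.e.\ $x$ there are numbers $\gamma_\lambda(x)\in[0,m_\lambda(x)]$ with the following properties.
\begin{itemize}
\item[(1)] For every admissible $\phi$ and every $\epsilon>0$,
\[
\lim_{n\to\infty}\frac1n\log\frac{\mu(B(x,e^{-n\phi^*(0)}))}{\mu(B_\phi(x,n,\epsilon))}
=\sum_\lambda\gamma_\lambda(x)\big(\phi^*(\lambda)-\phi^*(0)\big).
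\]
\item[(2)] $\sum_{\lambda>0}\lambda\gamma_\lambda(x)=h_\mu(f,x)\ge\sum_{\lambda<0}|\lambda|\gamma_\lambda(x)$, with equality if $f$ is a diffeomorphism.
\item[(3)] $\sum_\lambda\gamma_\lambda(x)\le\underline d_\mu(x)\le\overline d_\mu(x)\le\sum_\lambda\gamma_\lambda(x)+d^c(x)$.
\end{itemize}
These numbers are determined by {\rm(1)}, and they are measurable and $f$-invariant.
\end{theorem}

Part (3) extends the theorems of \cite{BPS} and \cite{Shu} on exact dimensionality to maps with an arbitrary critical set.

\begin{corollary}\label{cor:ER}
If $\mu$ is a hyperbolic invariant measure of a $C^{1+\alpha}$ map of $M$, then $\underline d_\mu=\overline d_\mu=\sum_\lambda\gamma_\lambda$ almost everywhere. If $\mu$ is also ergodic, then it is exact dimensional, and both $r$-neutralized local entropies equal $h_\mu(f)+r\dim_H\mu$ almost everywhere.
\end{corollary}

\begin{example}
The choice $\phi(s)=\beta s$ with $\beta>0$ gives the radii $\epsilon e^{-\beta k}$, for which Thieullen \cite{Th} proved a version of Pesin's formula. Here $\phi^*(\lambda)=\max\{\lambda+\beta,0\}$. So for every invariant measure and almost every $x$,
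\[
\varlimsup_{n\to\infty}-\frac1n\log\mu(B_\phi(x,n,\epsilon))
=h_\mu(f,x)+\beta\,\overline d_\mu(x)-\sum_{\lambda<0}\gamma_\lambda(x)\min\{\beta,|\lambda|\}.
\]
\end{example}

\subsection{Outline of the paper}

In \S\ref{sec:prelim} we prove an estimate for nearby orbits and some inequalities for conditional information. In \S\ref{sec:main} a point $(s,m)$ of the half-plane stands for the position of a typical orbit at time $sN$, known to precision $e^{-mN}$. The information in a set of such points, divided by $N$, has a submodular limit $F$ along an ultrafilter. On the region under a graph, $F$ depends only on the base interval and on one support line for each exponent. We show by induction, starting from the extreme exponents, that $F$ is affine in the position of each non-horizontal line, with slope independent of the ultrafilter. The contribution of the horizontal line may depend on the ultrafilter, but it cancels in the ratios above. Proposition \ref{prop:C1} is proved in the Appendix.

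The proof uses no invariant manifolds or holonomies, and none of the dimension theorems quoted above. It does borrow several ideas. The numbers $\gamma_\lambda$ are defined from increments of partial entropies, on the model of the transverse dimensions of \cite{LY2}; we neither need nor prove that the two constructions agree. That exponentially small radii absorb the nonuniformity of Pesin theory is the observation of \cite{BORH}, and eccentric boxes inside unstable manifolds were measured in \cite{BO}. Lemma \ref{lem:cone} is the usual cone argument, and Lemma \ref{lem:mane} is Ma\~n\'e's construction \cite{Ma}. Lemma \ref{lem:info} rests on the likelihood ratio argument of information theory, as in \cite{AC}. Tong \cite{To3} has used a comparison like Lemma \ref{lem:info}(c), together with shifted grids, to bound partial entropies, and Step 2 of Proposition \ref{prop:end} is close to that argument.

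\section{Nearby orbits and conditional information}\label{sec:prelim}

We may assume $\alpha\le1$. Embed $M$ smoothly in some $\R^D$. The Euclidean distance is bi-Lipschitz equivalent to $d$. Let $A(x):\R^D\to\R^D$ be the orthogonal projection onto $T_xM$ followed by $D_xf$. There are $L,C_0\ge1$ such that, for $x,y\in M$,
\begin{equation}\label{eq:taylor}
|fy-fx|\le e^L|y-x|,\qquad |fy-fx-A(x)(y-x)|\le C_0|y-x|^{1+\alpha}.
\end{equation}
In particular $\|A(x)\|\le e^L$.

Let $\hat M$ be the space of two-sided orbits $\hx=(x_k)_{k\in\Z}$, let $T$ be the left shift, and let $\nu$ be the $T$-invariant measure that projects to $\mu$ under $\hx\mapsto x_0$. Corresponding ergodic components of $\nu$ and $\mu$ have the same entropy. A positive measurable function $K$ is {\bf tempered} if $\log K(T^k\hx)=o(|k|)$ as $k\to\pm\infty$, almost everywhere on its domain. For $g\in L^1(\nu)$, let $\av g$ be its conditional expectation on the invariant sets. Birkhoff's theorem gives, for a.e.\ $\hx$ and all $a<b$,
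\begin{equation}\label{eq:birk}
\sum_{aN\le k<bN}g(T^k\hx)=(b-a)N\av g(\hx)+o(N).
\end{equation}

The cocycle $A^n(\hx)=A(x_{n-1})\cdots A(x_0)$ has the same finite exponents as $Df$, with the same multiplicities. We use the semi-invertible Oseledets theorem \cite{FLQ}, with the tempered bounds of \cite[Theorem 2]{DF}, in the following form.

\begin{theorem}[\cite{FLQ,DF}]\label{thm:MET}
For a.e.\ $\hx$ there is a measurable splitting $\R^D=\bigoplus_\lambda E_\lambda(\hx)$, indexed by the exponents $\lambda\in[-\infty,\infty)$, with $A(x_0)E_\lambda(\hx)\subset E_\lambda(T\hx)$. For finite $\lambda$ this map is an isomorphism. If $\theta\in\mathbb Q$ is not an exponent, write $v=v^++v^-$ for the decomposition along $\bigoplus_{\lambda>\theta}E_\lambda$ and $\bigoplus_{\lambda<\theta}E_\lambda$. Then there is a tempered function $K_\theta\ge1$ such that, for all $v\in\R^D$ and $n\ge0$,
\[
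|A^n(\hx)v^-|\le K_\theta(\hx)e^{\theta n}|v|,\qquad |A^{-n}(\hx)v^+|\le K_\theta(\hx)e^{-\theta n}|v|.
\]
Here the inverse is taken within $\bigoplus_{\lambda>\theta}E_\lambda$.
\end{theorem}

The cited results concern ergodic measures. They apply to each ergodic component of $\nu$, and the splitting and the least constant $K_\theta$ are canonical measurable functions of $\hx$.

\subsection{An estimate for nearby orbits}

Whenever $\hx$ is fixed and $\hy\in\hat M$, we write $v_k=y_k-x_k$. For an interval $J=[\theta_-,\theta_+]$ with rational endpoints $\theta_-<\theta_+$, let $X_J$ be the invariant set of points with no exponent in $J$.

\begin{lemma}\label{lem:cone}
There is a tempered function $\rho_J:X_J\to(0,1]$ with the following property for a.e.\ $\hx\in X_J$. If $\hy\in\hat M$ satisfies $|v_k|\le\rho_J(T^k\hx)$ for $k_1\le k\le k_2$, then for all these $k$,
\[
|v_k|\le\max\left\{e^{\theta_-(k-k_1)}\frac{|v_{k_1}|}{\rho_J(T^{k_1}\hx)},\
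e^{-\theta_+(k_2-k)}\frac{|v_{k_2}|}{\rho_J(T^{k_2}\hx)}\right\}.
\]
\end{lemma}

\begin{proof}
Choose rationals $\theta'_-<\theta_-$ and $\theta'_+>\theta_+$, measurably and invariantly in $\hx$, with no exponent in $[\theta'_-,\theta'_+]$. Put $K=\max\{K_{\theta'_-},K_{\theta'_+}\}$, and at $\hx$ define
\[
p(v)=\sup_{n\ge0}e^{\theta'_+n}|A^{-n}v^+|,\qquad q(v)=\sup_{n\ge0}e^{-\theta'_-n}|A^nv^-|,\qquad \|v\|=\max\{p(v),q(v)\}.
\]
Then $|v|/2\le\|v\|\le K|v|$. Also $p(Av)\ge e^{\theta'_+}p(v)$ and $q(Av)\le e^{\theta'_-}q(v)$, the left-hand sides being taken at $T\hx$. Set
\[
\tau=\min\{e^{\theta_-}-e^{\theta'_-},\,e^{\theta'_+}-e^{\theta_+}\},\qquad
\rho_J=\min\left\{\frac1{2K},\Big(\frac{\tau}{2C_0\,K\circ T}\Big)^{1/\alpha}\right\}.
\]
By \eqref{eq:taylor}, $\|v_{k+1}-A(x_k)v_k\|\le\tau\|v_k\|$ for $k_1\le k<k_2$. Hence $q(v_{k+1})\le e^{\theta_-}\|v_k\|$, and
\[
p(v_k)\ge q(v_k)\quad\Longrightarrow\quad p(v_{k+1})\ge e^{\theta_+}p(v_k)\ge q(v_{k+1}).
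\]
If $p(v_k)\ge q(v_k)$, this inequality persists up to time $k_2$, and so $\|v_k\|\le e^{-\theta_+(k_2-k)}\|v_{k_2}\|$. Otherwise it fails at all times in $[k_1,k]$, and so $\|v_k\|\le e^{\theta_-(k-k_1)}\|v_{k_1}\|$. Comparing the norms gives the lemma.
\end{proof}

\subsection{Two kinds of partitions}

For $m\ge0$, let $\cD_m$ be the partition of $\R^D$ into the dyadic cubes with side in $[e^{-m},2e^{-m})$, all translated by one vector $z\in[0,1]^D$. These partitions are nested. Let $\partial\cD_m$ be the union of the faces of the cubes. Let $\cD(k,m)$ be the finite partition of $\hat M$ according to the cube of $\cD_m$ containing $x_k$.

\begin{lemma}\label{lem:grid}
One can choose $z$ so that for a.e.\ $\hx$ there is $c_0(\hx)>0$ with
\[
\dist(x_k,\partial\cD_m)\ge c_0(\hx)(1+|k|+m)^{-3}e^{-m}\qquad(k\in\Z,\ m\ge0).
\]
\end{lemma}

\begin{proof}
Fix $\hx$ and choose $z$ uniformly at random. The probability that $x_k$ is within $c_0(1+|k|+j)^{-3}2^{-j}$ of a face of the grid of side $2^{-j}$ is at most $2Dc_0(1+|k|+j)^{-3}$. The sum over $k\in\Z$ and $j\ge0$ is $O(c_0)$. Let $c_0\to0$ and apply Fubini's theorem.
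\end{proof}

We fix such a $z$. For a partition $\cP$, write $\cP_{[k,k')}=\bigvee_{k\le j<k'}T^{-j}\cP$. For $R\in\N$, put
\[
\Gamma_{J,R}=\{\hx\in X_J:\rho_J(T^k\hx)\ge e^{-R-k}\ \text{ for all }k\ge0\}.
\]
These sets increase to $X_J$ modulo a null set.

\begin{lemma}\label{lem:mane}
There is a countable partition $\cP=\cP^{J,R}$ of $\hat M$ with finite entropy such that the following holds for a.e.\ $\hx$. If $k_1\le k_2$, both $T^{k_1}\hx$ and $T^{k_2}\hx$ lie in $\Gamma_{J,R}$, and $\hy\in\cP_{[k_1,k_2+1)}(\hx)$, then $|v_k|\le\rho_J(T^k\hx)$ for $k_1\le k\le k_2$.
\end{lemma}

\begin{proof}
Let $Y_n\subset\Gamma_{J,R}$ be the set where the first return time is $n$. Cut $Y_n$ into $O(e^{D(L+1)n})$ pieces, on each of which $x_0$ varies by at most $e^{-R-(L+1)n}$. These pieces and the complement of $\bigcup_nY_n$ form $\cP$. Kac's lemma gives $\sum_n n\nu(Y_n)\le1$. This implies $-\sum_n\nu(Y_n)\log\nu(Y_n)<\infty$, and hence $H_\nu(\cP)<\infty$. If $\hx\in Y_n$ and $\hy\in\cP(\hx)$, then
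\[
|v_k|\le e^{Lk-R-(L+1)n}\le e^{-R-k}\le\rho_J(T^k\hx)\qquad(0\le k\le n).
\]
Apply this at each visit to $\Gamma_{J,R}$ during $[k_1,k_2]$.
\end{proof}

Let $\mathfrak P$ be the family of all finite joins of $T$-translates of the partitions $\cD(0,m)$ and $\cP^{J,R}$, including the trivial partition. It is a countable family of partitions of finite entropy, and we enumerate it. It contains the partitions $\cQ_l=\bigvee_{|k|\le l}\cD(k,l)$, which increase to the Borel $\sigma$-algebra.

\subsection{Information inequalities}

We write $I(\cB)(\hx)=-\log\nu(\cB(\hx))$, and $I(\cB\mid\cA)$ for conditional information with respect to a partition or a $\sigma$-algebra. For $N,Q\in\N$, consider the partitions $\cD(k,m)$ and $\cP_{[k,k')}$, where $|k|,|k'|,m\le QN$ and $\cP$ is among the first $Q$ members of $\mathfrak P$. Let $\mathfrak A_{N,Q}$ be the set of joins of at most $Q$ of them. For fixed $Q$, its cardinality is bounded by a polynomial in $N$.

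\begin{lemma}\label{lem:info}
Fix $Q\in\N$, partitions $\cP,\cG\in\mathfrak P$, and a $\sigma$-algebra $\cF$ with $T^{-1}\cF\supset\cF\vee\cP$. For a.e.\ $\hx$ and all large $N$, the following hold at $\hx$ for all $\cA,\cB,\cC\in\mathfrak A_{N,Q}$ and $-QN\le k_1\le k_2\le QN$.
\begin{itemize}
\item[(a)] $I(\cB\mid\cA)\le\log\#\{B\in\cB:B\cap\cA(\hx)\ne\varnothing\}+\sqrt N$.
\item[(b)] $I(\cB\mid\cA\vee\cC)\le I(\cB\mid\cA)+\sqrt N$.
\item[(c)] Call $k\in[k_1,k_2)$ {\bf bad} if $(\cA\vee\cP_{[k_1,k)})(\hx)$ is not contained in an atom of $T^{-k}\cG$. Then
\[
I(\cP_{[k_1,k_2)}\mid\cA)\le\sum_{k_1\le k<k_2}I(\cP\mid\cG)(T^k\hx)+\sum_{k\text{ bad}}I(\cP)(T^k\hx)+\sqrt N.
\]
\item[(d)] If $\cA$ is $T^{-k_1}\cF$-measurable, then
\[
I(\cP_{[k_1,k_2)}\mid\cA)\ge\sum_{k_1\le k<k_2}I(\cP\mid\cF)(T^k\hx)-\sqrt N.
\]
\end{itemize}
The same statements hold with $T^{-1}$ in place of $T$.
\end{lemma}

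\begin{proof}
If $Z\ge0$ and $\int Z\,d\nu\le1$, then $\nu(\log Z>\sqrt N)\le e^{-\sqrt N}$. For each $N$ there are polynomially many inequalities to prove. By the Borel--Cantelli lemma, it suffices to deduce each one from a bound $\log Z\le\sqrt N$ for such a $Z$.

If $\mathcal H$ is a $\sigma$-algebra and $(q_B)_{B\in\cB}$ is an $\mathcal H$-measurable probability vector, then
\begin{equation}\label{eq:LR}
\mathbb E\big(q_{\cB(\hx)}\,e^{I(\cB\mid\mathcal H)}\,\big|\,\mathcal H\big)\le\sum_Bq_B=1.
\end{equation}
For (a), take $\mathcal H=\cA$ and let $q$ be uniform on the atoms meeting $\cA(\hx)$, when these are finite in number. For (b), take $\mathcal H=\cA\vee\cC$ and $q_B=\nu(B\mid\cA)$.

For (c) and (d), put $\cA_k=\cA\vee\cP_{[k_1,k)}$ and $Z=\prod_{k_1\le k<k_2}Z_k$, where $Z_k$ is the integrand of \eqref{eq:LR} for $\cB=T^{-k}\cP$ and $\mathcal H=\mathcal H_k$. In (c), take $\mathcal H_k=\cA_k$, with $q_B=\nu(B)$ where $k$ is bad and $q_B=\nu(B\mid T^{-k}\cG)$ elsewhere. This vector is $\cA_k$-measurable. In (d), take $\mathcal H_k=T^{-k}\cF\supset\cA_k$ and $q_B=\nu(B\mid\cA_k)$. In both cases $(\mathcal H_k)$ is increasing and $Z_k$ is $\mathcal H_{k+1}$-measurable. So $\int Z\,d\nu\le1$ by successive conditioning.
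\end{proof}

\section{Entropy formulas for smooth maps}\label{sec:main}

In this section we fix a typical point $\hx\in\hat M$. This means that $\hx$ satisfies the conclusions of \S\ref{sec:prelim}, and the ergodic and convergence theorems invoked below, for the countably many partitions, $\sigma$-algebras and functions that occur, in both directions of time. We also fix a free ultrafilter $\omega$ on $\N$. The set of typical points does not depend on $\omega$. All averages $\av g$ are evaluated at $\hx$.

Let $\lambda_1>\dots>\lambda_p$ be the finite exponents at $\hx$ together with the number $0$, and let $c$ be the index with $\lambda_c=0$. If $0$ is not an exponent, put $E_0=\{0\}$. Set $\lambda_0=+\infty$ and $\lambda_{p+1}=-\infty$.

\subsection{A submodular function}

Consider the set whose elements are the {\bf points} $(s,m)\in\R\times(0,\infty)$ and the {\bf words} $\cP[a,b]$, where $\cP\in\mathfrak P$ and $a<b$. At scale $N$ these stand for the partitions $\cD(\fl{sN},mN)$ and $\cP_{[\fl{aN},\fl{bN})}$. For a finite set $S$ of points and words, let $[S]_N$ be the atom containing $\hx$ in the join of the corresponding partitions. Define
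\[
F(S)=\lim_{N\to\omega}-\frac1N\log\nu([S]_N),\qquad F(U)=\sup\{F(S):S\subset U\text{ finite}\}.
\]
By Lemma \ref{lem:info}(a), and by (c) with trivial $\cG$, the function $F$ is finite on single elements. By (b) it is subadditive, hence finite on finite sets. It is clearly monotone.

For sets on which $F$ is finite, put $F(V\mid U)=F(U\cup V)-F(U)$. Lemma \ref{lem:info}(b) gives
\begin{equation}\label{eq:submod}
F(V\mid U\cup U')\le F(V\mid U),
\end{equation}
first for finite sets, and then in general by taking limits over finite subsets. Thus $F(\,\cdot\mid U)$ is subadditive.

We say that $U$ {\bf determines} $V$ if $F(U\cup V)=F(U)$. By subadditivity, it suffices that $U$ determines each element of $V$. In that case \eqref{eq:submod} gives, for every $W$ with $F(W)<\infty$,
\begin{equation}\label{eq:det}
F(U\cup V\cup W)=F(U\cup W),\qquad F(W\mid U)\le F(W\mid V).
\end{equation}
If $(s,m)\in S$, then $|v_{\fl{sN}}|=O(e^{-mN})$ on $[S]_N$. Conversely, by Lemma \ref{lem:info}(a),
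\begin{equation}\label{eq:crit}
\sup_{\hy\in[S]_N}|v_{\fl{sN}}|\le e^{-mN+o(N)}\quad\Longrightarrow\quad S\text{ determines }(s,m).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $a\le b$ and $m,\delta,\eta>0$.
\begin{itemize}
\item[(i)] $F((s,m))\le Dm$ and $F((s,m+\delta)\mid(s,m))\le D\delta$.
\item[(ii)] $(s,m)$ determines $(s',m')$ if $s'\ge s$ and $0<m'\le m-L(s'-s)$.
\item[(iii)] $F([a,b]\times(0,m])\le2D(m+L(b-a))$.
\item[(iv)] The segment $[a,b]\times\{\eta\}$ has a finite subset $S$ such that, for large $N$, we have $|v_k|\le e^{-\eta N/2}$ for all $\hy\in[S]_N$ and $\fl{aN}\le k\le\fl{bN}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{lem:info}(a) by counting cubes, and (ii) from \eqref{eq:taylor} and \eqref{eq:crit}. By (ii), the rectangle in (iii) is determined by the points $(a+jm/L,2m)$ with $j$ an integer in $[0,L(b-a)/m]$. Each contributes at most $2Dm$. For (iv), take points starting at $s=a$ with spacing $\eta/(3L)$, and use \eqref{eq:taylor}.
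\end{proof}

Every set used below consists of a bounded set of points and finitely many words, so $F$ is finite on it.

\subsection{Reduction to support lines}

\begin{lemma}\label{lem:hull}
Let $U\subset[a,b]\times(0,\infty)$ be bounded and contain $[a,b]\times\{\eta\}$ for some $\eta>0$. Then $U$ determines every point $(s,m)$ such that $a<s<b$ and
\[
m+\lambda_js<\sup\{m'+\lambda_js':(s',m')\in U\}\qquad(1\le j\le p).
\]
\end{lemma}

\begin{proof}
For $1\le j\le p$ choose $(u_j,m_j)\in U$ with
\begin{equation}\label{eq:support}
m_j+\lambda_j(u_j-s)>m.
\end{equation}
If some $u_j$ equals $s$, then $m_j>m$ and we are done. Otherwise put $(u_0,m_0)=(b,\eta)$ and $(u_{p+1},m_{p+1})=(a,\eta)$. For these two indices the left-hand side of \eqref{eq:support} is $+\infty$. Since $u_0>s>u_{p+1}$, there is $j\in\{0,\dots,p\}$ with $u_{j+1}<s<u_j$. By \eqref{eq:support} we can choose a rational interval $J=[\theta_-,\theta_+]\subset(\lambda_{j+1},\lambda_j)$ with
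\[
m_{j+1}-\theta_-(s-u_{j+1})>m,\qquad m_j+\theta_+(u_j-s)>m.
\]
Let $S\subset U$ consist of $(u_j,m_j)$, $(u_{j+1},m_{j+1})$ and the set in Lemma \ref{lem:basic}(iv). Since $\rho_J$ is tempered, for large $N$ Lemma \ref{lem:cone} applies on $[\fl{u_{j+1}N},\fl{u_jN}]$ to every $\hy\in[S]_N$. It gives $|v_{\fl{sN}}|\le e^{-mN}$, and we conclude by \eqref{eq:crit}.
\end{proof}

A {\bf profile} is a bounded function $\phi:[a,b]\to[0,\infty)$, with $a\le b$, which is not identically zero and is bounded away from zero on compact subsets of $(a,b)$. It need not be continuous. We identify it with the region $\{(s,m):a\le s\le b,\ 0<m\le\phi(s)\}$. Its {\bf parameters} are $(a,b,t)\in\R^{2+p}$, where
\[
t_j=\sup\{m+\lambda_js:(s,m)\in\phi\}\qquad(1\le j\le p).
\]

\begin{proposition}\label{prop:lip}
There is $C=C(D,L)$ with the following property. Let $\phi,\phi'$ be profiles with parameters $(a,b,t)$ and $(a',b',t')$, and let $\delta\ge0$. If $a'\ge a-\delta$, $b'\le b+\delta$ and $t'_j\le t_j+\delta$ for all $j$, then $F(\phi'\mid\phi)\le C\delta$.
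\end{proposition}

\begin{proof}
It suffices to treat $\delta>0$. Choose $(u_j,m_j)\in\phi$ with $m_j+\lambda_ju_j>t_j-\delta$. Let $U$ be the union of $\phi$, the points $(u_j,m_j+2\delta)$, and the rectangles
\[
[a-2\delta,a+\delta]\times(0,\delta],\qquad[b-\delta,b+2\delta]\times(0,\delta].
\]
As $p\le D+1$, Lemma \ref{lem:basic}(i),(iii) and \eqref{eq:submod} give $F(U)\le F(\phi)+C\delta$. The set $U$ contains $[a-2\delta,b+2\delta]\times\{\eta\}$ for small $\eta$, so it determines $\phi'$ by Lemma \ref{lem:hull}. Hence $F(\phi\cup\phi')\le F(U)$.
\end{proof}

Consequently $F(\phi)=\Phi(a,b,t)$ for a Lipschitz function $\Phi$ on the set $\Omega^*$ of parameters of profiles. To describe this set, put
\[
s_0=b,\qquad s_j=\frac{t_j-t_{j+1}}{\lambda_j-\lambda_{j+1}}\quad(1\le j<p),\qquad s_p=a,
\]
and consider the nonempty open convex cone
\[
\Omega=\{(a,b,t):s_0>s_1>\dots>s_p,\ t_1>\lambda_1b,\ t_p>\lambda_pa\}.
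\]
For $(a,b,t)\in\Omega$, the {\bf polygon} $\psi(s)=\min_j(t_j-\lambda_js)$ is positive on $[a,b]$ and equals $t_j-\lambda_js$ on $[s_j,s_{j-1}]$. So it has parameters $(a,b,t)$. On the other hand, for any profile $\phi$ the function $\lambda\mapsto\sup_{(s,m)\in\phi}(m+\lambda s)$ is convex, has slopes in $[a,b]$, and is at least $\max\{\lambda a,\lambda b\}$. Therefore
\[
\Omega\subset\Omega^*\subset\overline\Omega.
\]
We denote by $e_j$ the $j$-th unit vector of $\R^p$.

\begin{lemma}\label{lem:mult}
For $(a,b,t)\in\Omega$, $1\le j\le p$ and all small $\delta>0$,
\[
0\le\Phi(a,b,t+\delta e_j)-\Phi(a,b,t)\le\delta\dim E_{\lambda_j}.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the polygon, take $s\in(s_j,s_{j-1})$, and put $m=\psi(s)$. Raising $\psi$ by a small $\delta$ at the single point $s$ increases $t_j$ by $\delta$ and changes no other parameter. So the difference in the statement is $F((s,m+\delta)\mid\psi)\ge0$.

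Let $S$ consist of the three points of the graph of $\psi$ over $s-\sigma$, $s$ and $s+\sigma$, where $\sigma>0$ is small. Their heights are $m+\lambda_j\sigma$, $m$ and $m-\lambda_j\sigma$. Let $k_-,k,k_+$ be the corresponding times at scale $N$. Iterating \eqref{eq:taylor} gives $|v_{i+n}-A^nv_i|\le C_0ne^{2Ln}|v_i|^{1+\alpha}$. Thus, for small $\sigma$ and large $N$, on $[S]_N$ we have
\[
|v_k-A^{k-k_-}v_{k_-}|+|v_{k_+}-A^{k_+-k}v_k|\le e^{-(1+\alpha/2)mN}.
\]
Fix rationals $\theta'\in(\lambda_{j+1},\lambda_j)$ and $\theta''\in(\lambda_j,\lambda_{j-1})$, independent of $\sigma$. Let $v'$ and $v''$ be the components of $v_k$ along the exponents below and above $\lambda_j$, respectively. Theorem \ref{thm:MET} yields
\begin{align*}
|v'|&\le e^{o(N)}\big(e^{\theta'\sigma N}e^{-(m+\lambda_j\sigma)N}+e^{-(1+\alpha/2)mN}\big),\\
|v''|&\le e^{o(N)}e^{-\theta''\sigma N}\big(e^{-(m-\lambda_j\sigma)N}+e^{-(1+\alpha/2)mN}\big).
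\end{align*}
If first $\sigma$ and then $\delta$ are small, both bounds are at most $e^{-(m+\delta)N}$ for large $N$. So $y_k$ lies within $O(e^{-mN})$ of $x_k$, and within $2e^{-(m+\delta)N}$ of $x_k+E_{\lambda_j}(T^k\hx)$. This region meets $O(e^{\delta N\dim E_{\lambda_j}})$ cubes of $\cD_{(m+\delta)N}$. Now apply Lemma \ref{lem:info}(a) and \eqref{eq:submod}.
\end{proof}

\subsection{Partial entropies}

\begin{lemma}\label{lem:word}
A profile $\phi$ on $[a,b]$, with $a<b$, determines $\cP[a,b]$ for every $\cP\in\mathfrak P$.
\end{lemma}

\begin{proof}
Fix $l$ and a small $\epsilon>0$. The profile contains a segment $[a+\epsilon,b-\epsilon]\times\{\eta\}$. Let $S$ be the subset given by Lemma \ref{lem:basic}(iv). By Lemma \ref{lem:grid}, for large $N$ the set $[S]_N$ lies in one atom of $T^{-k}\cQ_l$ whenever $(a+\epsilon)N+l\le k\le(b-\epsilon)N-l$. Hence \eqref{eq:submod}, Lemma \ref{lem:info}(c) and \eqref{eq:birk} give
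\[
F(\cP[a,b]\mid\phi)\le(b-a)\av{I(\cP\mid\cQ_l)}+2\epsilon\av{I(\cP)}.
\]
Since $H_\nu(\cP\mid\cQ_l)\to0$, Fatou's lemma shows that $\varliminf_l\av{I(\cP\mid\cQ_l)}=0$ at a typical point. The lemma follows.
\end{proof}

We next compute the cost of moving the right endpoint of a profile together with the first $i$ support lines.

\begin{proposition}\label{prop:end}
Let $0\le i<c$, and fix a rational interval $J=[\theta_-,\theta_+]\subset(\lambda_{i+1},\lambda_i)$. There is a number $h_i\ge0$, independent of $\omega$, with the following property. Let $\phi$ be a profile with parameters $(a,b,t)$. Suppose that $t_j=\lambda_jb$ for $1\le j\le i$, and that $\phi(s_*)>\theta_+(b-s_*)$ for some $s_*\in(a,b)$. Then for all small $\delta>0$,
\begin{equation}\label{eq:end}
\Phi\Big(a,\,b+\delta,\,t+\delta\sum_{j=1}^i\lambda_je_j\Big)=\Phi(a,b,t)+h_i\delta.
\end{equation}
\end{proposition}

\begin{proof}
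Choose $R$ with $\hx\in\Gamma:=\Gamma_{J,R}$. Put $\cP=\cP^{J,R}$ and $\theta=(\theta_-+\theta_+)/2>0$. For integers $1\le l\le l'$, define
\[
\cG_{l,l'}=\cP_{[-l',0)}\vee\bigvee_{l\le j\le l'}\cD(-j,\theta j),\qquad
\cF_l=\bigvee_{l'\ge l}\cG_{l,l'},\qquad g_l=I(\cP\mid\cF_l).
\]
As the grids are nested, $T^{-1}\cF_l\supset\cF_l\vee\cP$. We shall prove \eqref{eq:end} with
\begin{equation}\label{eq:hi}
h_i=\lim_{l\to\infty}\av{g_l}.
\end{equation}
Let $m_*=\phi(s_*)$, and take $\delta>0$ so small that
\begin{equation}\label{eq:slack}
m_*>\theta_+(b+\delta-s_*).
\end{equation}
Put $k_*=\fl{s_*N}$, $k_1=\fl{bN}$ and $k_2=\fl{(b+\delta)N}$. Let $S_*=\{(s_*,m_*),\cP[a,b]\}$, let $\cA$ be the corresponding partition at scale $N$, and let $W=\{\cP[b,b+\delta]\}$. By Lemma \ref{lem:word}, $\phi$ determines $S_*$.

\smallskip
{\bf Step 1: the increment of $\Phi$ equals $F(W\mid\phi)$.}
Let $\sigma(\hy)=\inf\{j\ge1:T^{-j}\hy\in\Gamma\}$. A typical point of $\Gamma$ has $\av{1_\Gamma}>0$. So, by \eqref{eq:birk}, the gaps between visits of $\hx$ to $\Gamma$ at times $O(N)$ have length $o(N)$.

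Let $k_1\le k\le k_2$ and $\hy\in(\cA\vee\cP_{[k_1,k)})(\hx)$. The last visit before $k$ occurs at time $k'=k-\sigma(T^k\hx)=k-o(N)$. For large $N$ there is also a visit in $[\fl{aN},k_*]$. By Lemma \ref{lem:mane}, the hypothesis of Lemma \ref{lem:cone} holds on $[k_*,k']$. Therefore, for large $N$ and $k_*\le n\le k'$,
\begin{equation}\label{eq:back}
|v_n|\le\max\big\{e^{-m_*N+\theta_-(n-k_*)+o(N)},\ e^{-\theta_+(k'-n)}\big\}=e^{-\theta_+(k'-n)},
\end{equation}
where the equality follows from \eqref{eq:slack}. The estimate is uniform in $k$ and $\hy$.

Taking $k=k_2$ and using \eqref{eq:crit}, we find that $S_*\cup W$ determines the triangle
\[
\Delta=\{(s,m):s_*\le s<b+\delta,\ 0<m\le\theta_+(b+\delta-s)\}.
\]
The set $\phi'=\phi\cup\Delta$ is a profile on $[a,b+\delta]$. Its $j$-th support parameter is $\lambda_j(b+\delta)$ for $j\le i$, because $\lambda_j>\theta_+$. For $j>i$ it is $t_j$, by \eqref{eq:slack}. So $F(\phi')$ is the left-hand side of \eqref{eq:end}. By Lemma \ref{lem:word}, $\phi'$ determines $\cP[a,b+\delta]$, and hence $W$. Since $\phi\cup W$ determines $\Delta$, we get
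\[
F(\phi')=F(\phi'\cup W)=F(\phi\cup W)=F(\phi)+F(W\mid\phi).
\]

\smallskip
{\bf Step 2: an upper bound.}
Let $G_l$ be the set of $\hy\in\hat M$ such that $\sigma(\hy)\le l$ and
\[
e^{-\theta_+(j-\sigma(\hy))}<\dist(y_{-j},\partial\cD_{\theta j})\qquad\text{for all }j\ge l.
\]
Since $\theta<\theta_+$, Lemma \ref{lem:grid} shows that the sets $G_l$ increase to the invariant set $\bigcup_kT^k\Gamma$, modulo a null set. Hence $\epsilon_l:=\av{1_{G_l^c}I(\cP)}\to0$ at a typical point of $\Gamma$.

Fix $l\le l'$, let $N$ be large, and suppose that $k_1\le k<k_2$ and $T^k\hx\in G_l$. Apply \eqref{eq:back} with $n=k-j$ for $l\le j\le l'$. It shows that $(\cA\vee\cP_{[k_1,k)})(\hx)$ lies in one atom of $T^{-k}\cG_{l,l'}$. Thus $k$ is not bad in Lemma \ref{lem:info}(c). Together with \eqref{eq:det} and \eqref{eq:birk}, this gives
\[
F(W\mid\phi)\le F(W\mid S_*)\le\delta\big(\av{I(\cP\mid\cG_{l,l'})}+\epsilon_l\big).
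\]
As $\cP$ has finite entropy, the martingale theorem for information gives $I(\cP\mid\cG_{l,l'})\to g_l$ in $L^1$ when $l'\to\infty$. The averages therefore converge almost everywhere along a subsequence, and
\begin{equation}\label{eq:upper}
F(W\mid\phi)\le\delta\big(\av{g_l}+\epsilon_l\big).
\end{equation}

\smallskip
{\bf Step 3: a lower bound.}
Let $\chi$ be the profile $\theta_-(b-s)$ on $[a',b]$, where $a'<a$. Its $j$-th support parameter is $\lambda_jb=t_j$ for $j\le i$. For $j>i$ it is $\theta_-b-(\theta_--\lambda_j)a'$, which tends to $+\infty$ as $a'\to-\infty$. By Proposition \ref{prop:lip}, we can therefore fix $a'$ so that $\chi$ determines $\phi$. Then $F(W\mid\phi)\ge F(W\mid\chi)$ by \eqref{eq:det}.

Let $S\subset\chi$ be finite. For $(s,m)\in S$ and large $N$, the integer $j=k_1-\fl{sN}$ satisfies $j\ge l$ and $\theta j\ge mN$, because $s<b$ and $\theta>\theta_-$. So the partition corresponding to $S$ is $T^{-k_1}\cF_l$-measurable. Lemma \ref{lem:info}(d) and \eqref{eq:birk} give $F(W\mid S)\ge\delta\av{g_l}$. Taking the limit over finite subsets of $\chi$, we obtain
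\begin{equation}\label{eq:lower}
F(W\mid\phi)\ge\delta\av{g_l}.
\end{equation}

By \eqref{eq:upper} and \eqref{eq:lower}, the limit \eqref{eq:hi} exists and
\begin{equation}\label{eq:wordcost}
F(\cP[b,b+\delta]\mid\phi)=h_i\delta.
\end{equation}
The expression \eqref{eq:hi} involves neither $\phi$ nor $\omega$. With Step 1, this proves the proposition.
\end{proof}

\subsection{The value of $F$ on a profile}

\begin{theorem}\label{thm:lin}
There are numbers $h^-\ge0$ and $\gamma_j\in[0,\dim E_{\lambda_j}]$, for $j\ne c$, all independent of $\omega$, and a function $\Xi_\omega$ on $(0,\infty)$ with $0\le\Xi_\omega(m)\le m\dim E_0$, such that
\begin{equation}\label{eq:lin}
\Phi(a,b,t)=-h^-a+\sum_{j\ne c}\gamma_jt_j+\Xi_\omega(t_c)\qquad\text{on }\Omega^*.
\end{equation}
If $f$ is a diffeomorphism, then $h^-=0$.
\end{theorem}

\begin{proof}
We use the following observation. Suppose that a Lipschitz function on $\Omega^*$ has vanishing right partial derivatives throughout $\Omega$ in certain coordinates. Then it takes equal values at any two points of $\Omega^*$ that differ only in those coordinates. For two points of $\Omega$ this holds because $\Omega$ is open and convex. For $P,P'\in\Omega^*$, fix $O\in\Omega$, apply this to $(1-\epsilon)P+\epsilon O$ and $(1-\epsilon)P'+\epsilon O$, and let $\epsilon\to0$.

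\smallskip
{\bf Step 1: the right endpoint.}
Let $\psi$ be the polygon of a point $(a,b,t)\in\Omega$. Extend it to $[a,b+\delta]$ by the function $\psi(b)-L(s-b)$, where $\delta$ is small. This does not change $t$, because $\lambda_j\le L$. It does not change $F$ either, by Lemma \ref{lem:basic}(ii). So $\Phi$ is independent of $b$. Proposition \ref{prop:end} with $i=0$ applies to $\psi$, with $s_*$ close to $b$, and shows that $h_0=0$.

\smallskip
{\bf Step 2: the positive exponents.}
For $1\le i<c$, put
\[
\gamma_i=\frac{h_i-h_{i-1}}{\lambda_i}.
\]
Fix such an $i$, and assume inductively that $\Psi=\Phi-\sum_{j<i}\gamma_jt_j$ is independent of $b,t_1,\dots,t_{i-1}$ on $\Omega^*$. For $i=1$ this is Step 1.

Given $(a,b,t)\in\Omega$, put $b'=t_i/\lambda_i>b$, and consider the profile
\[
\phi(s)=\min_{j\ge i}(t_j-\lambda_js),\qquad a\le s\le b'.
\]
It agrees with the polygon on $[a,s_{i-1}]$ and equals $\lambda_i(b'-s)$ on $[s_i,b']$. So its parameters are $(a,b',t')$, where $t'_j=\lambda_jb'$ for $j\le i$ and $t'_j=t_j$ for $j\ge i$. Since $\lambda_i>\theta_+$, Proposition \ref{prop:end} applies with any $s_*\in(s_i,b')$. Using the inductive assumption at both points, we obtain for small $\delta>0$
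\begin{align*}
\Psi(a,b,t+\delta\lambda_ie_i)-\Psi(a,b,t)
&=\Psi\Big(a,b'+\delta,t'+\delta\sum_{j\le i}\lambda_je_j\Big)-\Psi(a,b',t')\\
&=\Big(h_i-\sum_{j<i}\gamma_j\lambda_j\Big)\delta=\gamma_i\lambda_i\delta.
\end{align*}
By the observation, $\Psi-\gamma_it_i$ is independent of $b,t_1,\dots,t_i$. This completes the induction.

\smallskip
{\bf Step 3: the left endpoint and the negative exponents.}
Apart from general properties of $F$ and the ergodic and martingale theorems, the proof of Proposition \ref{prop:end} uses only the statements of Lemmas \ref{lem:cone}--\ref{lem:info}, Proposition \ref{prop:lip} and Lemma \ref{lem:word}. Although $f$ need not be invertible, each of these statements is preserved by the substitution
\[
T\mapsto T^{-1},\qquad s\mapsto-s,\qquad\lambda\mapsto-\lambda,\qquad J\mapsto-J,
\]
up to an immaterial change in the rounding of times. The substitution preserves the expressions $m+\lambda s$ and replaces $(a,b)$ by $(-b,-a)$. So Proposition \ref{prop:end} also holds at the left endpoint, with constants $h^-_i\ge0$ for $0\le i\le p-c$.

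Put $h^-=h^-_0$. The case $i=0$ shows that $\Phi+h^-a$ is independent of $a$. The induction of Step 2, applied to this function and to $t_p,t_{p-1},\dots,t_{c+1}$ in turn, gives the constant partial derivatives
\[
\gamma_{p+1-i}=\frac{h^-_i-h^-_{i-1}}{|\lambda_{p+1-i}|}\qquad(1\le i\le p-c).
\]
If $f$ is a diffeomorphism, we may assume that $e^L$ is also a Lipschitz constant for $f^{-1}$. Then Step 1 can be reversed too, and $h^-=0$.

\smallskip
{\bf Step 4: the remaining term.}
By the observation, $\Phi+h^-a-\sum_{j\ne c}\gamma_jt_j$ is a function $\Xi_\omega$ of $t_c$ alone. The coordinate $t_c$ takes every positive value on the cone $\Omega$. Lemma \ref{lem:mult} gives the bounds on $\gamma_j$, and shows that $\Xi_\omega$ is nondecreasing with Lipschitz constant at most $\dim E_0$. For the profile with $a=b=0$ and height $m$, Lemma \ref{lem:basic} gives $0\le m\sum_{j\neq c}\gamma_j+\Xi_\omega(m)\le Dm$. Hence $\Xi_\omega(m)\to0$ as $m\to0$, and the bounds on $\Xi_\omega$ follow.
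\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Let $x=x_0$, and put $\gamma_{\lambda_j}(x)=\gamma_j$. Almost every $x$ arises in this way from a typical $\hx$.

\smallskip
{\bf Proof of (1) and (3).}
An admissible $\phi$ is a profile with $a=0$, $b=1$ and $t_j=\phi^*(\lambda_j)$. Let $\hat B_N=\{\hy:y_0\in B_\phi(x,N,\epsilon)\}$, so that $\nu(\hat B_N)=\mu(B_\phi(x,N,\epsilon))$. Fix $0<\delta<1$.

If $S$ is a finite subset of the profile $(1-\delta)\phi$, then $\hat B_N\subset[S]_N$ for large $N$. This follows from Lemma \ref{lem:grid} and the continuity of $\phi$, using \eqref{eq:taylor} once for points with $s=1$. If $S'$ is a sufficiently dense finite subset of the graph of $\phi+\delta$ that contains its left endpoint, then $[S']_N\subset\hat B_N$ for large $N$, by \eqref{eq:taylor}. Therefore
\[
F((1-\delta)\phi)\le\lim_{N\to\omega}-\frac1N\log\mu(B_\phi(x,N,\epsilon))\le F(\phi+\delta).
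\]
Letting $\delta\to0$, the continuity of $\Phi$ and \eqref{eq:lin} give
\begin{equation}\label{eq:bowen}
\lim_{N\to\omega}-\frac1N\log\mu(B_\phi(x,N,\epsilon))=\sum_{j\ne c}\gamma_j\phi^*(\lambda_j)+\Xi_\omega(\phi^*(0)).
\end{equation}
The same comparison for the profile with $a=b=0$ and height $m$ gives
\begin{equation}\label{eq:ball}
\lim_{N\to\omega}-\frac1N\log\mu(B(x,e^{-mN}))=m\sum_{j\ne c}\gamma_j+\Xi_\omega(m).
\end{equation}
Subtract \eqref{eq:ball}, with $m=\phi^*(0)$, from \eqref{eq:bowen}. The term $\Xi_\omega$ cancels, and what remains is the same for every free ultrafilter. So the ordinary limit exists, which proves (1). Part (3) follows from \eqref{eq:ball} with $m=1$, since $0\le\Xi_\omega(1)\le d^c(x)$ for every $\omega$.

\smallskip
{\bf Proof of (2).}
Write $h=h_\mu(f,x)$. For $\cP\in\mathfrak P$, let $h(\cP)\le h$ be the entropy of $T$ with respect to $\cP$ and the ergodic component of $\hx$. The Shannon--McMillan--Breiman theorem for non-ergodic measures gives $F(\cP[0,\delta])=\delta h(\cP)$.

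Apply \eqref{eq:wordcost} with $i=c-1$ to any profile with $b=0$ that satisfies the hypotheses of Proposition \ref{prop:end}. This yields $h_{c-1}\delta\le F(\cP[0,\delta])\le h\delta$. Conversely, the constant profile $\eta$ on $[0,1]$ determines $\cQ_l[0,1]$. So \eqref{eq:lin} gives
\[
h(\cQ_l)\le\sum_{j<c}\gamma_j\lambda_j+D\eta=h_{c-1}+D\eta.
\]
Letting $\eta\to0$ and $l\to\infty$, we get $h=h_{c-1}=\sum_{j<c}\gamma_j\lambda_j$. The same argument in reversed time, with the interval $[-1,0]$, gives
\[
h=h^-_{p-c}=h^-+\sum_{j>c}\gamma_j|\lambda_j|.
\]
Since $h^-\ge0$, with equality for diffeomorphisms, this proves (2).

\smallskip
Finally, the polygons on $[0,1]$ are admissible, and their parameters $t$ fill an open set. So (1) determines the numbers $\gamma_j$. In particular they depend only on $x$. They are measurable, since they can be read off from the limits in (1) for a countable dense family of admissible functions. The same $J$ and $R$ can be used in \eqref{eq:hi} for $\hx$ and $T\hx$, and the functions $\av{g_l}$ are invariant. Hence the $\gamma_j$ are invariant. \qed

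\subsection{Proofs of Theorem \ref{thm:A} and Corollary \ref{cor:ER}}

Take $\phi\equiv r$ and $\epsilon=1$ in Theorem \ref{thm:B}. Then $\phi^*(\lambda)-\phi^*(0)=\max\{\lambda,0\}$, so parts (1) and (2) give \eqref{eq:A}. By monotonicity in the radius, the upper and lower pointwise dimensions can be computed along the radii $e^{-nr}$. This gives the two remaining identities of Theorem \ref{thm:A}.

If $\mu$ is hyperbolic, part (3) gives $\underline d_\mu=\overline d_\mu=\sum_\lambda\gamma_\lambda$. If $\mu$ is also ergodic, this invariant function is almost everywhere constant, and the constant is then $\dim_H\mu$ by \cite{Y}. Corollary \ref{cor:ER} now follows from Theorem \ref{thm:A}. \qed

\appendix

\section{Failure of the formula for $C^1$ maps}

We prove Proposition \ref{prop:C1} by embedding an adding machine in the line. Its cylinders expand for almost a full period and then collapse, and the collapse leaves room to rearrange their subcylinders.

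\smallskip
{\bf Step 1: the Cantor set.}
Let $q_0=1$, $b_k=4^{q_k}$ and $q_{k+1}=q_kb_k$. Put
\[
\lambda=4-\sum_{i\ge1}\frac1{q_i}\in(3,4),\qquad\beta=6-\lambda\in(2,3),\qquad
P_j=2^{4j-\sum_{i\ge1}\fl{j/q_i}}.
\]
For $0\le j<q_k$ we have $2^{\lambda j}\le P_j\le\min\{2^{4j},2^{\lambda j+k+1}\}$. Let $\epsilon_k=2^{-6q_k}$ and $\Delta_k=\epsilon_k\max_{j<q_k}P_j$. Both $\Delta_k$ and $\epsilon_kP_{q_k-1}$ are of the form $2^{-\beta q_k+O(k)}$. Since $\Delta_i\le2^{-2q_i-4}$ and $q_{k+1}\ge4q_k$,
\begin{equation}\label{eq:tail}
\sum_{i>k}\Delta_i\le\frac{\epsilon_k}{8b_k}.
\end{equation}

For each $k$ take a de Bruijn word of order two: a cyclic word $(w_a)_{a\in\Z/b_k\Z}$ in the alphabet $\{0,\dots,2^{q_k}-1\}$ in which every ordered pair occurs exactly once as $(w_a,w_{a+1})$. An Euler circuit of the complete directed graph with loops provides one. Then
\[
\pi_k(a)=w_a2^{-q_k}+w_{a+1}4^{-q_k}
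\]
is a bijection onto $\{0,1/b_k,\dots,1-1/b_k\}$.

Let $Z=\prod_{k\ge0}\{0,\dots,b_k-1\}$, with the map $z\mapsto z+1$ given by addition with carry. Put $j_k(z)=\sum_{i<k}z_iq_i$ and
\[
\iota(z)=\sum_{k\ge0}\epsilon_kP_{j_k(z)}\pi_k(z_k)\in[0,1/2].
\]
If $z$ and $z'$ first differ in digit $k$, then \eqref{eq:tail} gives
\begin{equation}\label{eq:sep}
\frac{\epsilon_kP_{j_k(z)}}{2b_k}\le|\iota(z)-\iota(z')|\le2\epsilon_kP_{j_k(z)}.
\end{equation}
So $\iota$ is a homeomorphism onto a Cantor set $X$. Define $f$ on $X$ by $f(\iota(z))=\iota(z+1)$, and let $\mu$ be the image of the uniform product measure. This measure is ergodic and has zero entropy.

\smallskip
{\bf Step 2: smoothness.}
Let $\kappa(z)\in\{0,1,\dots,\infty\}$ be the number of initial digits of $z$ that take their maximal value. The function $\sigma(z)=2^{4-\kappa(z)}$ is continuous. Suppose that $z$ and $z'$ first differ in digit $k$, and consider the difference quotient of $f$ between $\iota(z)$ and $\iota(z')$.

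If $\kappa(z)<k$, then for both points and all $i\ge k$, adding $1$ preserves digit $i$ and multiplies $P_{j_i}$ by $\sigma(z)$. So the quotient is exactly $\sigma(z)$. If $\kappa(z)\ge k$, then $j_k(z)=q_k-1$ and $j_k(z+1)=0$. By \eqref{eq:sep}, the quotient has modulus at most $4b_k/P_{q_k-1}\le2^{5-q_k}$, while $\sigma(z)\le2^{4-k}$.

Thus the quotient differs from $\sigma(z)$ by an amount that tends to zero uniformly as $k\to\infty$. By Whitney's extension theorem \cite{Wh}, $f$ extends to a $C^1$ function on $\R$ with $f'\circ\iota=\sigma$. Multiplying by a cutoff function equal to $1$ near $[0,1/2]$ gives a $C^1$ map of $\R/\Z$. Since $\kappa\ge i$ has probability $1/q_i$, the Lyapunov exponent of $\mu$ is $\lambda\log2>0$.

\smallskip
{\bf Step 3: round balls.}
Let $x=\iota(z)$ and $4\Delta_{k+1}\le\rho<4\Delta_k$. By \eqref{eq:tail}, the ball $B(x,\rho)$ contains $\iota(z')$ whenever $z'_i=z_i$ for $i<k$ and $|\pi_k(z'_k)-\pi_k(z_k)|\le\rho/(4\Delta_k)$. Hence
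\[
\mu(B(x,\rho))\ge q_k^{-1}\max\{b_k^{-1},\rho/(4\Delta_k)\}.
\]
Write $\rho=2^{-m}$, so that $m\ge\beta q_k-O(k)$. Then
\[
-\log_2\mu(B(x,\rho))\le\min\{2q_k,\,m-\beta q_k\}+o(q_k)\le\frac{2m}{\beta+2}+o(m).
\]
Therefore $\overline d_\mu(x)\le2/(\beta+2)$.

\smallskip
{\bf Step 4: Bowen balls.}
Fix $0<r\le1$, and put
\[
\rho_k=\epsilon_kP_{q_k-1}2^{-q_k}=2^{-(\beta+1)q_k+O(k)},\qquad n_k=\lceil r^{-1}\log(1/\rho_k)\rceil.
\]
Since $3\log2>2$, we have $n_k\ge2q_k$ for large $k$. Let $\iota(z')\in B(x,n_k,e^{-rn_k})$. For large $k$, \eqref{eq:sep} forces $z'_i=z_i$ for $i<k$.

Consider the times $q_k-1-j_k(z)$ and $2q_k-1-j_k(z)$. At these times both orbits have $j_k=q_k-1$. Their $k$-th digits are $z_k,z'_k$ at the first time, and $z_k+1,z'_k+1$ modulo $b_k$ at the second. By \eqref{eq:tail}, at each of the two times the values of $\pi_k$ differ by less than $2\cdot2^{-q_k}$. Thus
\[
|w_{z'_k}-w_{z_k}|\le2,\qquad|w_{z'_k+1}-w_{z_k+1}|\le2.
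\]
This leaves at most $25$ values of $z'_k$, so $\mu(B(x,n_k,e^{-rn_k}))\le25\cdot4^{-q_k}$. Since $h_\mu(f,x)=0$, we conclude that
\[
h^r_{\mu,d}(f,x)\ge\frac{2r}{\beta+1}>\frac{2r}{\beta+2}\ge h_\mu(f,x)+r\,\overline d_\mu(x).
\]
This proves Proposition \ref{prop:C1}. \qed

\begin{thebibliography}{99}

\bibitem{AC} P. H. Algoet and T. M. Cover, {\it A sandwich proof of the Shannon--McMillan--Breiman theorem}. Ann. Probab. {\bf 16} (1988), 899--909.

\bibitem{BPS} L. Barreira, Ya. Pesin and J. Schmeling, {\it Dimension and product structure of hyperbolic measures}. Ann. of Math. (2) {\bf 149} (1999), 755--783.

\bibitem{BO} S. Ben Ovadia, {\it Tubular dimension: leaf-wise asymptotic local product structure, and entropy and volume growth}. arXiv:2402.02496.

\bibitem{BORH} S. Ben Ovadia and F. Rodriguez Hertz, {\it Neutralized local entropy and dimension bounds for invariant measures}. Int. Math. Res. Not. (2024), no. 11, 9469--9481.

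\bibitem{BK} M. Brin and A. Katok, {\it On local entropy}. Lecture Notes in Math. {\bf 1007} (1983), 30--38.

\bibitem{Br} A. Brown, {\it Smoothness of stable holonomies inside center-stable manifolds}. Ergodic Theory Dynam. Systems {\bf 42} (2022), 3593--3618.

\bibitem{BL} A. Brown and H. Lee, {\it Exact dimensionality of hyperbolic stationary measures}. arXiv:2611.41830.

\bibitem{DQ} C. Dong and Q. Qiao, {\it On $r$-neutralized entropy: entropy formula and existence of measures attaining the supremum}. arXiv:2408.02397.

\bibitem{DF} D. Dragi\v{c}evi\'c and G. Froyland, {\it H\"older continuity of Oseledets splittings for semi-invertible operator cocycles}. Ergodic Theory Dynam. Systems {\bf 38} (2018), 961--981.

\bibitem{FLQ} G. Froyland, S. Lloyd and A. Quas, {\it Coherent structures and isolated spectrum for Perron--Frobenius cocycles}. Ergodic Theory Dynam. Systems {\bf 30} (2010), 729--756.

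\bibitem{LM} F. Ledrappier and M. Misiurewicz, {\it Dimension of invariant measures for maps with exponent zero}. Ergodic Theory Dynam. Systems {\bf 5} (1985), 595--610.

\bibitem{LY1} F. Ledrappier and L.-S. Young, {\it The metric entropy of diffeomorphisms. I}. Ann. of Math. (2) {\bf 122} (1985), 509--539.

\bibitem{LY2} F. Ledrappier and L.-S. Young, {\it The metric entropy of diffeomorphisms. II}. Ann. of Math. (2) {\bf 122} (1985), 540--574.

\bibitem{Ma} R. Ma\~n\'e, {\it A proof of Pesin's formula}. Ergodic Theory Dynam. Systems {\bf 1} (1981), 95--102.

\bibitem{QX} M. Qian and J.-S. Xie, {\it Entropy formula for endomorphisms: relations between entropy, exponents and dimension}. Discrete Contin. Dyn. Syst. {\bf 21} (2008), 367--392.

\bibitem{Shu} L. Shu, {\it Dimension theory for invariant measures of endomorphisms}. Comm. Math. Phys. {\bf 298} (2010), 65--99.

\bibitem{Th} P. Thieullen, {\it G\'en\'eralisation du th\'eor\`eme de Pesin pour l'$\alpha$-entropie}. Lecture Notes in Math. {\bf 1486} (1991), 232--242.

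\bibitem{To2} Y. Tong, {\it Ledrappier--Young entropy formula for $C^1$ diffeomorphisms with dominated splitting. Part 2: entropy formulas and measure dimension}. arXiv:2606.13384.

\bibitem{To3} Y. Tong, {\it Ledrappier--Young entropy formula for $C^1$ diffeomorphisms with dominated splitting. Part 3: full formula with arbitrary multiplicities}. arXiv:2610.31086.

\bibitem{Wh} H. Whitney, {\it Analytic extensions of differentiable functions defined in closed sets}. Trans. Amer. Math. Soc. {\bf 36} (1934), 63--89.

\bibitem{Y} L.-S. Young, {\it Dimension, entropy and Lyapunov exponents}. Ergodic Theory Dynam. Systems {\bf 2} (1982), 109--124.

\end{thebibliography}
\end{document}
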